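\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\newcommand{\p}{\mathfrak p}
\newcommand{\cont}{\mathfrak c}
\title[A semiprime module without prime quotients]{A semiprime module without prime quotients\\
and a spectral criterion for prime separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimpri\v{c} recently found a semiprime left ideal that is not an
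intersection of prime left ideals. We show that the failure can be
total. A free algebra of uncountable rank over a field has a semiprime
left ideal \(I\) that contains no free generator, although the
augmentation ideal is the only prime left ideal above \(I\). It also has
a nonzero semiprime module with no prime quotient. Such modules can be
produced on every prime spectrum that is not weakly scattered. Among
spectra with a countable base, or with no dense chain of primes, the
weakly scattered ones are exactly those that force the intersection
property. For arbitrary spectra this equivalence is false. The least
number of prime ideals in a counterexample is \(2^{\aleph_0}\). We also
show that the intersection property is neither left-right symmetric nor
Morita invariant.
\end{abstract}

\maketitle

\section{Introduction}

A semiprime two-sided ideal can always be recovered from the prime
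ideals above it. Rings in which the same holds for left ideals are
called \emph{prime-separated}. They include PI rings and rings with the
ascending chain condition on semiprime ideals \cite{CimRings}, as well
as countably generated algebras over commutative rings
\cite[Corollary~1.3]{CimExample}. The first counterexample is due to
Cimpri\v{c} \cite[Theorem~1.1]{CimExample}. In a free algebra of
uncountable rank he found a semiprime left ideal \(I\) and a generator
outside \(I\) that belongs to all prime left ideals above \(I\). We
strengthen this theorem and ask which prime spectra allow a
counterexample.

Rings and modules are unital. Unless we say otherwise, ideals are
two-sided and modules are left modules. The one-sided notions are those
of Dauns \cite{Dauns} and Hansen \cite{Hansen}: a left ideal \(I\) of
\(R\) is \emph{semiprime} when \(aRa\not\subseteq I\) for all
\(a\notin I\), and \emph{prime} when \(I\ne R\) and
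\(aRb\not\subseteq I\) for all \(a,b\notin I\). A module \(M\) is
\emph{semiprime} when no ideal \(J\) kills a nonzero element of \(JM\).
It is \emph{prime} when \(M\ne0\) and all nonzero submodules have the
same annihilator.

Every proper left ideal lies in a maximal one, and hence in at least one
prime left ideal. Our first counterexample attains this minimum.

\begin{theorem}\label{thm:free}
Let \(A=k\langle X\rangle\) be the free algebra on an uncountable set
\(X\) over a field \(k\), and let \(\mathfrak a\) be the ideal generated
by \(X\). There is a semiprime left ideal \(I\) with
\(I\cap X=\emptyset\) such that \(\mathfrak a\) is the only prime left
ideal containing \(I\). Moreover, the nonzero semiprime module
\(\mathfrak a/I\) has no prime quotient.
\end{theorem}

The construction applies far beyond free algebras. Let \(\Spec R\) be
the space of prime ideals of \(R\), with open sets
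\(D(J)=\{P:J\not\subseteq P\}\) for ideals \(J\). It is \emph{weakly
scattered} if every nonempty closed subset has a nonempty relatively open
subset that is irreducible. This condition was studied by Simmons
\cite{Simmons} and by Niefield and Rosenthal \cite{NR}; see
\cite[Section~7]{ABMZ}. (Our formulation agrees with the usual one because
irreducible closed subsets of \(\Spec R\) have generic points.)
Noetherian spectra are weakly scattered, and the Cantor set is not.

\begin{theorem}\label{thm:extension}
Let \(C\) be any ring whose spectrum is not weakly scattered. Then \(C\)
is a subring of a ring \(R\) with the following properties.
\begin{enumerate}
\item The map \(P\mapsto P\cap C\) is a homeomorphism
\(\Spec R\to\Spec C\).
\item For some semiprime left ideal \(I\), the module \(R/I\) has a
nonzero submodule without prime quotients. In particular, \(R\) is not
prime-separated.
\end{enumerate}
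\end{theorem}

For three large classes of spectra, Theorem~\ref{thm:extension} accounts
for every spectrum on which a counterexample exists. Call a ring
\emph{fully prime-separated} if all its semiprime modules are subdirect
products of prime modules.

\begin{theorem}\label{thm:criterion}
Let \(C\) be a ring satisfying at least one of the following conditions.
\begin{enumerate}
\item[(a)] No chain of prime ideals of \(C\) has the order type of
\(\mathbb Q\).
\item[(b)] The space \(\Spec C\) has a countable base.
\item[(c)] The prime ideals containing any given prime ideal form a chain.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] \(\Spec C\) is weakly scattered.
\item[(ii)] Every ring with spectrum homeomorphic to \(\Spec C\) is fully
prime-separated.
\item[(iii)] Every ring with spectrum homeomorphic to \(\Spec C\) is
prime-separated.
\end{enumerate}
\end{theorem}

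Either chain condition on prime ideals implies (a). So the theorem
extends \cite[Theorem~A(i)]{CimRings}, which is the case of a Noetherian
spectrum. It also gives a sharp bound on the number of prime ideals.
Write \(\cont=2^{\aleph_0}\).

\begin{corollary}\label{cor:threshold}
Every ring with fewer than \(\cont\) prime ideals is fully
prime-separated. Over every field there is a locally finite-dimensional
algebra of dimension \(\aleph_1\), with exactly \(\cont\) prime ideals,
all of them maximal, that is not prime-separated.
\end{corollary}

One would like to omit (a)--(c) from Theorem~\ref{thm:criterion}. This is
impossible: Proposition~\ref{prop:needed} gives an algebra with weakly
scattered spectrum that is not prime-separated. We do not have a
criterion covering the weakly scattered spectra that satisfy none of
(a)--(c).

The last theorem shows that prime separation can differ between a ring,
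its opposite and its matrix rings, although these have the same lattice
of ideals.

\begin{theorem}\label{thm:matrix}
For each \(d\in\{1,2,\ldots\}\cup\{\infty\}\) there is a real algebra
\(R\) such that \(R^{\mathrm{op}}\) is fully prime-separated, \(R\) is
not, and \(M_n(R)\) is prime-separated if and only if \(n<d\).
\end{theorem}

The cases \(d=1,2,\infty\) show in turn that prime separation is not
left-right symmetric, is not Morita invariant, and does not imply full
prime separation.

We use the following facts from
\cite[Lemmas~2.2, 2.3 and~2.5]{CimRings} without comment. A left ideal
\(I\) is prime or semiprime exactly when \(R/I\) is. Both properties pass
to nonzero submodules and to annihilators. They are also unaffected by
restriction along a surjective ring homomorphism. We write \(\rad M\) for
the set of elements of \(M\) that vanish in every prime quotient. Thus
\(\rad L\subseteq\rad M\) for each submodule \(L\). A ring is fully
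prime-separated exactly when \(\rad M=0\) for all semiprime \(M\), and
prime-separated exactly when this holds for the cyclic ones.

\section{The counterexamples}\label{sec:counter}

Theorems~\ref{thm:free} and~\ref{thm:extension} come from one
construction. We adjoin to a ring \(C\) an infinite tensor product of
\(3\times3\) matrix rings, together with operators \(\tau\), each of
which stores a sequence of elements of \(C\). At every finite level the
unread part of \(\tau\) generates an ideal of square zero. This keeps the
spectrum unchanged. We then impose relations on a module that make each
generator divisible by some \(\tau\) from every prime ideal.

\subsection{The ring}

Fix a ring \(C\), a set \(\Lambda\), and a family
\(\phi=(\phi_{\lambda,n})\) of elements of \(C\) indexed by
\(\Lambda\times\mathbb N\), where \(\mathbb N=\{0,1,\ldots\}\). The
elements of \(\Lambda\times\mathbb N\) are \emph{positions}. A
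\emph{state} is a finitely supported function from the positions to the
digits \(0,1,2\). Let \(W\) be the free right \(C\)-module with basis
\((v_\sigma)\) indexed by the states. Its endomorphisms are the
column-finite matrices over \(C\), and we identify \(C\) with the scalar
matrices.

For a position \(p\) and digits \(i,j\), the endomorphism \(e^p_{ij}\)
kills \(v_\sigma\) if \(\sigma(p)\ne j\), and otherwise changes the digit
at \(p\) to \(i\). The endomorphism \(\tau_{\lambda,n}\) reads the digits
\(\sigma(\lambda,n),\sigma(\lambda,n+1),\ldots\). Suppose that they begin
with a string \(1\cdots12\), possibly without any \(1\), which ends at the
position \((\lambda,m)\). Then
\[
 \tau_{\lambda,n}v_\sigma=v_{\sigma'}\phi_{\lambda,m},
\]
where \(\sigma'\) is obtained by replacing this string with zeros. In all
other cases \(\tau_{\lambda,n}v_\sigma=0\). Reading the first digit gives
\begin{equation}\label{eq:recursion}
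 \tau_{\lambda,n}=\phi_{\lambda,n}e^{(\lambda,n)}_{02}
 +e^{(\lambda,n)}_{01}\tau_{\lambda,n+1}.
\end{equation}
Let \(R=C[\phi]\) be the ring generated by \(C\), all \(e^p_{ij}\) and
all \(\tau_{\lambda,n}\).

For finite \(F\subseteq\Lambda\) and \(n\ge0\), let \(T_{F,n}\) be the
subring generated by \(C\) and the \(\tau_{\lambda,n}\) with
\(\lambda\in F\). For states \(\sigma,\varrho\) supported in the box
\(F\times\{0,\ldots,n-1\}\), let \(E_{\sigma\varrho}\) be the product of
the \(e^p_{\sigma(p)\varrho(p)}\) over the positions \(p\) in this box.
These elements form a full system of matrix units commuting with
\(T_{F,n}\). Hence
\[
 R_{F,n}=\sum_{\sigma,\varrho}E_{\sigma\varrho}T_{F,n}
\]
is a full matrix ring over \(T_{F,n}\). If
\(a=\sum E_{\sigma\varrho}t_{\sigma\varrho}\), we call the
\(t_{\sigma\varrho}\) the \emph{blocks} of \(a\). They lie in \(RaR\). The
word \emph{entry} is reserved for the infinite matrix over \(C\).
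By~\eqref{eq:recursion}, the rings \(R_{F,n}\) increase with \(F\) and
\(n\), so their union is \(R\).

\begin{lemma}\label{lem:blocks}
Let \(F\subseteq\Lambda\) be finite, \(\lambda\in F\) and \(n\ge0\).
\begin{enumerate}
\item The ideal of \(R_{F,n}\) generated by \(\tau_{\lambda,n}\) has
square zero.
\item Every \(t\in T_{F,n}\) is a sum \(t_0+t_1\) with
\(t_0\in T_{F\setminus\{\lambda\},n}\cap RtR\) and
\(t_1\in T_{F,n}\tau_{\lambda,n}T_{F,n}\).
\item All entries of an element \(a\in R\) lie in \(RaR\).
\end{enumerate}
\end{lemma}

\begin{proof}
The idempotent \(\epsilon=e^{(\lambda,n)}_{00}\) commutes with
\(T_{F\setminus\{\lambda\},n}\), and
\(\tau_{\lambda,n}=\epsilon\tau_{\lambda,n}(1-\epsilon)\). So a monomial
in the generators of \(T_{F,n}\) lies in \(\epsilon R(1-\epsilon)\) if it
contains \(\tau_{\lambda,n}\) once, and vanishes if it contains it more
often. This proves (1). Write \(t\) as a sum of monomials, and let \(t_1\)
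be the sum of those containing \(\tau_{\lambda,n}\). Then
\(t_1=\epsilon t(1-\epsilon)\), which proves (2).

For (3), fix states \(\sigma,\varrho\). Take \(F,n\) so large that
\(a\in R_{F,n}\) and both states are supported in the box. By repeated
use of (2), each block of \(a\) is the sum of an element of \(C\cap RaR\)
and of monomials containing some \(\tau_{\mu,n}\). These monomials kill
\(v_\varrho\), since \(\varrho(\mu,n)=0\). Thus the coefficient of
\(v_\sigma\) in \(av_\varrho\) lies in \(C\cap RaR\).
\end{proof}

\subsection{Prime ideals of the ring}

For an ideal \(J\) of \(C\), let \(J^\sharp\) be the ideal of those
elements of \(R\) whose entries lie in \(J\). Clearly
\(J^\sharp\cap C=J\) and \(J_1^\sharp J_2^\sharp\subseteq(J_1J_2)^\sharp\).
Lemma~\ref{lem:blocks}(3) says that
\begin{equation}\label{eq:entries}
 P\subseteq(P\cap C)^\sharp\qquad\text{for every ideal \(P\) of \(R\).}
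\end{equation}

\begin{proposition}\label{prop:spectrum}
The maps \(P\mapsto P\cap C\) and \(\p\mapsto\p^\sharp\) are inverse
homeomorphisms between \(\Spec R\) and \(\Spec C\).
\end{proposition}

\begin{proof}
Let \(P\) be prime and \(J=P\cap C\). We prove by induction on \(|F|\)
that \(J^\sharp\cap R_{F,n}\subseteq P\) for all \(n\). This is clear for
\(R_{\emptyset,n}=C\). Let \(\lambda\in F\),
\(a\in J^\sharp\cap R_{F,n}\) and \(r\in R\). Choose \(F'\supseteq F\) and
\(n'\ge n\) with \(r\in R_{F',n'}\). Regard \(a\) as an element of
\(R_{F,n'}\) and split its blocks by Lemma~\ref{lem:blocks}(2), obtaining
\(a=a_0+a_1\). The blocks of \(a_0\) lie in
\(J^\sharp\cap T_{F\setminus\{\lambda\},n'}\), so \(a_0\in P\) by
induction. Lemma~\ref{lem:blocks}(1), applied to \(R_{F',n'}\), gives
\(a_1ra_1=0\). Hence \(ara\in P\). As \(r\) was arbitrary, \(a\in P\).

Together with~\eqref{eq:entries}, this gives \(P=J^\sharp\). If
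\(J_1J_2\subseteq J\), then \(J_1^\sharp J_2^\sharp\subseteq P\), so
\(J_1\subseteq J\) or \(J_2\subseteq J\). Thus \(J\) is prime.
Conversely, let \(\p\in\Spec C\). By~\eqref{eq:entries}, an ideal \(Q\) of
\(R\) lies in \(\p^\sharp\) exactly when \(Q\cap C\subseteq\p\). It
follows that \(\p^\sharp\) is prime and that \(D(Q)\) corresponds to
\(D(Q\cap C)\). Every ideal of \(C\) has the form \(Q\cap C\), so the
bijection is a homeomorphism.
\end{proof}

\subsection{The left ideal}

The family \(\phi\) will be chosen from the following data.

\begin{definition}
A \emph{test system} in \(C\) consists of a nonempty set
\(\Sigma\subseteq C\) and a family \((O_x)_{x\in\Gamma}\) of nonempty
countable subsets of \(C\) with these properties.
\begin{enumerate}
\item[(T1)] Every prime ideal of \(C\) contains some \(O_x\).
\item[(T2)] For each \(c\in\Sigma\) and each ideal \(J\) of \(C\), there
is \(d\in C\) with \(dc\in\Sigma\) such that \(d\in J\) or \(dJ=0\).
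\item[(T3)] For each \(c\in\Sigma\), each finite \(G\subseteq\Gamma\) and
each \(h\ge1\), there are \(d_0,\ldots,d_h\in C\) with \(cd_0\ne0\) and
\(d_j\in\{fd_{j+1}:f\in O_x\}\) for all \(j<h\) and \(x\in G\).
\end{enumerate}
\end{definition}

Fix a test system. Let \(\Lambda\) be the set of finite words over
\(\Gamma\), and denote the empty word by \(o\). For \(u\in\Lambda\) and
\(x\in\Gamma\), let \(\phi_{ux,1},\phi_{ux,2},\ldots\) run through
\(O_x\). Set the remaining members of \(\phi\) equal to zero. In
\(R=C[\phi]\) put
\[
 a_u=\tau_{u,1},\qquad b_u=e^{(u,0)}_{01}.
\]
Let \(I_0\) be the left ideal generated by the elements
\begin{equation}\label{eq:relations}
 b_u-a_{ux}b_{ux}\qquad(u\in\Lambda,\ x\in\Gamma).
\end{equation}

\begin{lemma}\label{lem:outside}
For every \(c\in\Sigma\), the element \(cb_o\) lies outside \(I_0\).
\end{lemma}

\begin{proof}
Fix a finite \(G\subseteq\Gamma\) and \(h\ge1\), and let \(\Lambda_0\) be
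the finite set of words over \(G\) of length at most \(h\). It suffices to
find \(z\in W\) that is killed by the elements~\eqref{eq:relations} with
\(ux\in\Lambda_0\), but not by \(cb_o\).

Take \(d_0,\ldots,d_h\) from (T3). We define states \(\sigma_u\) for
\(u\in\Lambda_0\), starting with \(\sigma_o=0\). Given \(ux\in\Lambda_0\),
choose \(m\ge1\) with \(d_{|u|}=\phi_{ux,m}d_{|u|+1}\). Obtain
\(\sigma_{ux}\) from \(\sigma_u\) by writing \(1\cdots12\) in the
positions \((ux,1),\ldots,(ux,m)\), where \(\sigma_u\) has zeros. The
vectors \(y_u=v_{\sigma_u}d_{|u|}\) then satisfy \(a_{ux}y_{ux}=y_u\). Put
\[
 z=\sum_{u\in\Lambda_0}e^{(u,0)}_{10}y_u .
\]
All the states \(\sigma_u\) vanish on \(\Lambda\times\{0\}\), so
\(b_uz=y_u\) for \(u\in\Lambda_0\). Hence the chosen relations kill \(z\),
while \(cb_oz=v_{\sigma_o}cd_0\ne0\).
\end{proof}

By Zorn's lemma there is a left ideal \(I\supseteq I_0\) that is maximal
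subject to containing no \(cb_o\) with \(c\in\Sigma\). Let \(M\) be the
submodule of \(R/I\) generated by the classes of all \(b_u\).

\begin{proposition}\label{prop:ideal}
The left ideal \(I\) is semiprime. The module \(M\) is nonzero and has no
prime quotient.
\end{proposition}

\begin{proof}
Let \(P\) be an ideal of \(R\), and let \(L\) be the submodule of elements
of \(P(R/I)\) killed by \(P\). Suppose \(L\ne0\). By maximality of \(I\),
we have \(cb_o+I\in L\) for some \(c\in\Sigma\). Apply (T2) to \(c\) and
\(J=P\cap C\). If \(d\in J\), then \(dL=0\). If \(dJ=0\), then \(dP=0\)
by~\eqref{eq:entries}, and again \(dL=0\). In both cases \(dcb_o\in I\),
although \(dc\in\Sigma\). So \(L=0\), and \(I\) is semiprime.

Since \(b_o\notin I\), we have \(M\ne0\). Let \(P\) be a prime ideal of
\(R\). By Proposition~\ref{prop:spectrum} and (T1), there are \(\p\) and
\(x\) with \(P=\p^\sharp\) and \(O_x\subseteq\p\). The nonzero entries of
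\(a_{ux}\) lie in \(O_x\), so \(a_{ux}\in P\) for all \(u\).
Now~\eqref{eq:relations} gives \(M=PM\). Thus no nonzero quotient of \(M\)
has a prime annihilator.
\end{proof}

\subsection{Free algebras}

Our first test system has \(\aleph_1\) labels. The counting argument that
gives (T1) is taken from \cite[Proposition~2.3]{CimExample}.

\begin{proposition}\label{prop:small}
Over every field \(k\) there is a locally finite-dimensional algebra \(R\)
of dimension \(\aleph_1\) that has exactly \(\cont\) prime ideals, all
maximal, and has a cyclic semiprime module containing a nonzero submodule
without prime quotients.
\end{proposition}

\begin{proof}
For \(n\in\mathbb N\) and \(\alpha<\omega_1\), let \(f_{n,\alpha}\) be the
indicator function of the set of sequences in \(\omega_1^{\mathbb N}\)
whose \(n\)th term is \(\alpha\). Let \(C\) be the \(k\)-algebra generated
by these functions. Let \(\Sigma\) consist of their nonzero finite
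products, the indicators of cylinders, and put
\(O_\alpha=\{f_{n,\alpha}:n\in\mathbb N\}\).

For fixed \(n\), the \(f_{n,\alpha}\) are orthogonal, so a prime ideal
omits at most one of them. It therefore omits only countably many
generators, which gives (T1). In (T2), take \(d=c\) if \(cJ=0\).
Otherwise a function in \(cJ\) is a nonzero constant on some cylinder,
and the indicator \(d\) of this cylinder satisfies \(d\in J\) and
\(dc=d\). In (T3), choose distinct coordinates \(n_\alpha\), for
\(\alpha\in G\), on which \(c\) does not depend, and let every \(d_j\) be
\(\prod_{\alpha\in G}f_{n_\alpha,\alpha}\).

So Proposition~\ref{prop:ideal} applies to a \(k\)-algebra \(R=C[\phi]\).
Since \(|\Lambda|=\dim C=\aleph_1\), we have \(\dim R=\aleph_1\). Each
\(T_{F,n}\) is commutative and generated by idempotent and nilpotent
elements. Hence \(R\) is locally finite-dimensional. A prime ideal of
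\(C\) has residue ring \(k\) and is determined by the generators it omits.
There are thus at most \(\aleph_1^{\aleph_0}=\cont\) prime ideals, and
point evaluations give that many. Now apply
Proposition~\ref{prop:spectrum}.
\end{proof}

The next lemma places a direct sum of copies of a semiprime module with
codimension one in a cyclic semiprime module. For an algebra \(B\) over a
field \(k\) and an infinite set \(Y\), let \(B_0\) consist of the
\(Y\times Y\) matrices over \(B\) with finitely many nonzero entries. Put
\(B^+=k1\oplus B_0\). For each \(B\)-module \(M\), this algebra acts on the
product \(M^Y\) and preserves the direct sum \(M^{(Y)}\).

\begin{lemma}\label{lem:cyclic}
Let \(M\) be a semiprime \(B\)-module, and let \(z\in M^Y\) be a
generating family of nonzero elements. Then \(B_0z=M^{(Y)}\), the module
\(B^+z=kz\oplus M^{(Y)}\) is semiprime, and
\((\rad M)^{(Y)}\subseteq\rad(M^{(Y)})\).
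\end{lemma}

\begin{proof}
The descriptions of \(B_0z\) and \(B^+z\) are immediate. For an ideal
\(P\) of \(B^+\), the ideal \(J=\{b\in B:bE_{yy}\in P\}\) is independent of
\(y\) and contains all entries of members of \(P\). If \(P\) kills an
element of \(PM^Y\), then each coordinate of that element lies in \(JM\)
and is killed by \(J\). So the element is zero, and \(M^Y\) is semiprime.

Let \(V\) be a prime quotient of \(M^{(Y)}\) and let \(e=E_{yy}\). Over
\(B=eB^+e\), the module \(eV\) is a quotient of the \(y\)th copy of \(M\).
If \(b\in eB^+e\) kills a nonzero submodule \(L\) of \(eV\), then
\(bB^+L=beB^+eL=0\), so \(bV=0\). Hence \(eV\) is zero or prime, and the
\(y\)th copy of \(\rad M\) vanishes in \(V\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let \(B\) be the algebra of Proposition~\ref{prop:small}. It has a nonzero
semiprime module \(M=\rad M\) of dimension at most \(\aleph_1\). Apply
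Lemma~\ref{lem:cyclic} with \(Y=X\). The space \(B_0\) has dimension
\(|X|\) and is spanned by its elements outside the proper subspace
\(\{b:bz=0\}\). So there is a surjective homomorphism
\(\rho\colon A\to B^+\) that maps \(X\) onto a basis of \(B_0\), with
\(\rho(x)z\ne0\) for all \(x\in X\).

Put \(I=\{a\in A:\rho(a)z=0\}\). Then \(I\cap X=\emptyset\), and
\(A/I\cong kz\oplus M^{(X)}\) is semiprime. Moreover
\(I\subseteq\mathfrak a\), and \(\mathfrak a/I\cong M^{(X)}\) equals its
own radical. Every prime left ideal above \(I\) therefore contains the
maximal left ideal \(\mathfrak a\).
\end{proof}

\subsection{Spectra that are not weakly scattered}

Let \(\mathbb T\) be the tree of finite binary words, with root \(o\), and
let \(\Delta=\{0,1\}^{\mathbb N}\) be its space of branches. A
\emph{Cantor system} in a ring \(C\) is an ideal \(K\) together with
elements \(c_s\notin K\), for \(s\in\mathbb T\), such that
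\[
 c_{s0},c_{s1}\in c_sCc_s,\qquad
 c_sCc_t\subseteq K\quad\text{whenever \(s,t\) are incomparable.}
\]
By Zorn's lemma we may enlarge \(K\) until every strictly larger ideal
contains some \(c_s\). We then call the system \emph{maximal}. In this
case \(K\) is semiprime, since the square of an ideal containing \(c_s\)
contains \(c_{s0}\). The following is a version of the usual Cantor scheme
argument. We write \(D(c)\) for \(D(CcC)\).

\begin{lemma}\label{lem:cantor}
A ring \(C\) has a Cantor system if and only if \(\Spec C\) is not weakly
scattered.
\end{lemma}

\begin{proof}
Given a maximal Cantor system, let \(Y\) be the set of primes containing
\(K\). Each \(Y\cap D(c_s)\) is nonempty because \(K\) is semiprime. By
maximality, a nonempty open subset of \(Y\) contains some
\(Y\cap D(c_s)\). It then contains the disjoint sets \(Y\cap D(c_{s0})\)
and \(Y\cap D(c_{s1})\), so it is reducible.

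Conversely, let \(Y\ne\emptyset\) be closed, with all nonempty open
subsets reducible. Put \(K=\bigcap Y\) and \(c_o=1\). Given
\(c_s\notin K\), choose ideals \(U_0,U_1\) such that the sets
\(Y\cap D(U_i)\) are disjoint nonempty subsets of \(D(c_s)\). Then
\(U_0U_1+U_1U_0\subseteq K\). A prime in \(Y\cap D(U_i)\) does not contain
\(c_sU_ic_s\), so we can choose \(c_{si}\in c_sU_ic_s\setminus K\). This
defines a Cantor system.
\end{proof}

\begin{lemma}\label{lem:test}
If \(C\) has a maximal Cantor system with \(K=0\), then \(C\) has a test
system.
\end{lemma}

\begin{proof}
Write \(c_{si}=c_sg_{si}c_s\), and let \(C_0\) be the countable subring
generated by all \(c_s\) and \(g_{si}\). Put
\(\Sigma=\{c_s:s\in\mathbb T\}\) and \(\Gamma=\Delta\). Let \(O_x\) be the
ideal of \(C_0\) generated by those \(c_t\) for which \(t\) is not on the
branch \(x\).

If a prime ideal omits \(c_s\) and \(c_t\), then \(s\) and \(t\) are
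comparable. So the indices it omits lie on one branch, and (T1) holds.

For (T2), let \(c=c_s\). If \(Jc_s=0\), then \((Cc_sJ)^2=0\). Hence
\(c_sJ=0\), and we take \(d=c_sg_{s0}\). Otherwise the nonzero ideal
\(Jc_sC\) contains some \(c_t\). Since
\(0\ne c_{t0}\in Jc_sCc_t\), the words \(s,t\) are comparable. If \(r\) is
the longer one, then \(c_r\in J\cap Cc_s\). Thus \(c_{r0}=dc_s\) with
\(d\in J\).

For (T3), let \(c=c_s\), and choose an extension \(t\) of \(s\) that lies
on no branch in \(G\). Then \(c_tC_0\subseteq O_x\) for all \(x\in G\). Let
\(r\) extend \(t\) by \(h\) letters. Then \(c_r\) is a product of \(2^h\)
elements of \(c_tC_0\). Grouping factors, write \(c_r=f_0f_1\cdots f_h\)
with \(f_j\in c_tC_0\), and write \(f_0=c_sg\) with \(g\in C_0\). Take
\(d_0=gf_1\cdots f_h\), \(d_j=f_{j+1}\cdots f_h\) for \(0<j<h\), and
\(d_h=1\). Then \(c_sd_0=c_r\ne0\), as required.
\end{proof}

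\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By Lemma~\ref{lem:cantor}, the ring \(C\) has a maximal Cantor system,
with ideal \(K\). Lemma~\ref{lem:test} and Proposition~\ref{prop:ideal}
give a family \(\bar\phi\) in \(C/K\) such that \((C/K)[\bar\phi]\) has
property (2). Lift \(\bar\phi\) to a family \(\phi\) in \(C\), and put
\(R=C[\phi]\). Reduction of entries modulo \(K\) maps \(R\) onto
\((C/K)[\bar\phi]\), so \(R\) also has property (2). Property (1) is
Proposition~\ref{prop:spectrum}.
\end{proof}

\subsection{Remarks on the construction}

\begin{remark}[The role of the operators \(\tau\)]
In Proposition~\ref{prop:small}, every \(C\)-module satisfies
\(\bigcap_\p\p M=0\), whereas our module satisfies \(\p^\sharp M=M\) for
all \(\p\). Hence some \(\p R\) is smaller than its prime radical
\(\p^\sharp\), although it is a directed union of semiprime ideals. The
failure of unions of semiprime ideals to be semiprime was studied by
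Fisher and Snider \cite{FS} in connection with von Neumann regularity.
\end{remark}

\begin{remark}[Countability of the spectrum]
Theorem~\ref{thm:extension} applies to the algebra of locally constant
functions on \(\Delta\). So a counterexample can have the same spectrum as
a countably generated commutative algebra. In particular, a countable
base for the spectrum cannot replace countable generation in
\cite[Theorem~1.2]{CimExample}.
\end{remark}

\section{Prime separation for weakly scattered spectra}\label{sec:positive}

Fix a ring \(R\) with weakly scattered spectrum, a semiprime module \(M\),
and \(0\ne q\in M\). We first pass to a submodule of \(Rq\) in which
annihilators are linearly ordered. Under (a) it contains a prime module.
Under (b) or (c) we approach a prime ideal from both sides of this chain.

\subsection{A chain of annihilators}

\begin{lemma}\label{lem:step}
Let \(c\in R\), and let \(N\) be a nonzero submodule of \(RcM\). Then
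\(cN\ne0\). If \(V\) is an ideal with \(VN\ne0\), then \(cVcN\ne0\).
\end{lemma}

\begin{proof}
Put \(U=RcR\). Since \(N\subseteq UM\), semiprimeness gives \(UN\ne0\), so
\(cN\ne0\). For the same reason \(UVN\ne0\). This submodule of \(UVM\) is
not killed by \(UV\). Hence \(0\ne UVUVN\subseteq RcVcN\).
\end{proof}

\begin{lemma}\label{lem:chain}
There is a nonzero submodule \(L\subseteq Rq\) such that the annihilators
of the nonzero submodules of \(L\) form a chain of prime ideals.
\end{lemma}

\begin{proof}
Suppose that every nonzero submodule of \(Rq\) has two submodules with
incomparable annihilators. We construct elements \(c_s\) and nonzero
submodules \(L_s\subseteq Rq\cap Rc_sM\), starting with \(c_o=1\) and
\(L_o=Rq\). Given \(L_s\), take \(N_0,N_1\subseteq L_s\) with incomparable
annihilators \(K_0,K_1\). Since \(K_{1-i}N_i\ne0\), Lemma~\ref{lem:step}
gives \(c_{si}\in c_sK_{1-i}c_s\) with \(L_{si}=Rc_{si}N_i\ne0\).

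By construction, \(c_sL_t=0\) when \(s,t\) are incomparable. By
Lemma~\ref{lem:step}, \(c_sL_t\ne0\) when \(t\) extends \(s\). Let \(K\) be
the ideal of elements that kill all but finitely many \(L_t\). Then
\(c_s\notin K\). If \(s,s'\) are incomparable, each sufficiently long
\(t\) is incomparable with one of them, so \(c_sRc_{s'}\subseteq K\). This
is a Cantor system, contrary to Lemma~\ref{lem:cantor}.

Hence the annihilators form a chain in some nonzero \(L\subseteq Rq\).
Let \(0\ne N\subseteq L\), and let \(U,V\) be ideals with \(UVN=0\). Since
\(\Ann(N)\) is semiprime, also \(VUN=0\). The annihilators of \(UN\) and
\(VN\) are comparable and contain \(V\) and \(U\), respectively. So
\(U^2N=0\) or \(V^2N=0\), and therefore \(UN=0\) or \(VN=0\). Thus
\(\Ann(N)\) is prime.
\end{proof}

\subsection{The prime quotient}

Recall the classical fact that if \(c_{n+1}\in c_nRc_n\) for all \(n\),
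then an ideal maximal subject to containing no \(c_n\) is prime. The last
step below uses the one-sided form of this idea, as in
\cite{VanDerWalt} and \cite[Lemma~3.2]{CimExample}.

\begin{proposition}\label{prop:positive}
If \(R\) satisfies one of the conditions \textup{(a)--(c)} of
Theorem~\ref{thm:criterion}, then \(q\notin\rad M\).
\end{proposition}

\begin{proof}
By \cite[Lemma~2.9]{CimRings}, an element \(q\) of a semiprime module lies
outside the radical whenever some submodule of \(Rq\) is a prime module.
So take \(L\) from Lemma~\ref{lem:chain}, and assume that none of its
submodules is a prime module. Then every nonzero submodule
\(N\subseteq L\) has a submodule \(H\) with
\begin{equation}\label{eq:split}
 H\ne0,\qquad \Ann(H)N\ne0.
\end{equation}

We first show that (a) fails. For nonzero \(N',N''\subseteq L\), write
\(N'<N''\) if the annihilator of each nonzero submodule of \(N'\) is
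properly contained in \(\Ann(N'')\). This relation is transitive and passes
to nonzero submodules on both sides. In~\eqref{eq:split}, no nonzero
submodule of \(\Ann(H)N\) is killed by \(\Ann(H)\). Since the annihilators
form a chain, \(\Ann(H)N<H\). Using this twice, we find \(N_0<N_1<N_2\)
inside any nonzero \(N\subseteq L\). Repeat the construction inside \(N_0\)
and \(N_2\), and continue in this way. The annihilators of the middle terms
are prime ideals, ordered like the gaps of the Cantor set. They form a
chain of type \(\mathbb Q\).

In case (b), choose ideals \(U_0,U_1,\ldots\) such that the \(D(U_n)\) form
a base. In case (c), put \(U_n=R\). Start with \(c_0=1\) and
\(0\ne q_0\in L\). Suppose that \(0\ne q_n\in L\cap Rc_nM\).
By~\eqref{eq:split}, there is a nonzero \(H_n\subseteq Rq_n\) whose
annihilator \(P_n\) satisfies \(P_nq_n\ne0\). Put \(V_n=U_nP_n\) if
\(U_nP_nq_n\ne0\), and \(V_n=P_n\) otherwise. By Lemma~\ref{lem:step} we
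can choose
\[
 c_{n+1}\in c_nV_nc_n,\qquad 0\ne q_{n+1}\in c_{n+1}Rq_n .
\]
The prime ideals \(K_n=\Ann(Rq_n)\) increase. Let \(K\) be their union.
Since \(q_{n+1}\in P_nq_n\), we have
\begin{equation}\label{eq:decide}
 c_{n+1}\in U_n\quad\text{or}\quad U_n\subseteq K.
\end{equation}
For \(m\ge n\), we have \(q_m\in Rc_nM\), so \(c_n\notin K_m\) by
Lemma~\ref{lem:step}. Hence \(K\) contains no \(c_n\). Each \(K_m\) is
comparable with \(P_n\), and \(c_{n+1}\in P_n\). Therefore
\(K\subseteq P_n\) for all \(n\).

Choose an ideal \(\p\supseteq K\) maximal subject to containing no
\(c_n\). It is prime, and we claim that \(\p\subseteq P_n\) for all \(n\).
In case (c), both ideals contain \(K_0\), so they are comparable, and
\(c_{n+1}\in P_n\setminus\p\). In case (b), suppose that
\(\p\not\subseteq P_n\). Then \(P_n\in D(U_i)\subseteq D(\p)\) for some
\(i\). As \(\p\notin D(\p)\), we get \(U_i\subseteq\p\), so
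\(c_{i+1}\notin U_i\). Now~\eqref{eq:decide} gives
\(U_i\subseteq K\subseteq P_n\), a contradiction.

Thus \(\p\) kills the nonzero submodule \(H_n\) of \(Rq_n\). By
semiprimeness, \(q_n\notin\p M\). Choose a submodule \(G\supseteq\p M\)
maximal subject to containing no \(q_n\). A strictly larger submodule
\(G'\) contains \(q_n\) for all large \(n\). If \(\Ann(G'/G)\) were
strictly larger than \(\p\), it would contain \(c_{n+1}\) for all large
\(n\). This would put \(q_{n+1}\in c_{n+1}Rq_n\) in \(G\). So every nonzero
submodule of \(M/G\) has annihilator \(\p\), and \(M/G\) is prime. Finally
\(q\notin G\), because \(q_0\in Rq\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The topology of the spectrum determines inclusion of prime ideals, so
(a)--(c) are invariant under homeomorphism. Hence
Proposition~\ref{prop:positive} gives (i)\(\Rightarrow\)(ii). The
implication (ii)\(\Rightarrow\)(iii) is immediate, and
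(iii)\(\Rightarrow\)(i) follows from Theorem~\ref{thm:extension}.
\end{proof}

\subsection{The threshold for the number of prime ideals}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Given a Cantor system and a branch \(x\), some prime ideal contains \(K\)
and omits all \(c_s\) with \(s\) on \(x\). Different branches give
different primes. A strictly increasing chain \((\p_r)_{r\in\mathbb Q}\) of
primes gives the distinct primes \(\bigcap_{r>y}\p_r\), for
\(y\in\mathbb R\). So a ring with fewer than \(\cont\) prime ideals
satisfies (a) and (i) of Theorem~\ref{thm:criterion}. The second assertion
follows from Proposition~\ref{prop:small}.
\end{proof}

\subsection{Why an additional hypothesis is needed}

The next example fails for a different reason from those in
Section~\ref{sec:counter}. In every prime quotient, a fixed element is
killed by an ideal that does not annihilate the quotient.

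\begin{proposition}\label{prop:needed}
Over every field \(k\) there is an algebra with weakly scattered spectrum
that is not prime-separated.
\end{proposition}

\begin{proof}
\emph{The algebra.} Order the free abelian group on symbols \(\gamma_r\),
\(r\in\mathbb Q\), by the sign of the nonzero coefficient with least
index. Let \(C\) be the ring of the monomial valuation on
\(k(c_r:r\in\mathbb Q)\) that gives \(c_r\) the value \(\gamma_r\). Then
\(c_r\in c_{r'}C\) for \(r<r'\). For \(y\in[0,1]\), the convex subgroup
generated by the \(\gamma_r\) with \(r\ge y\) determines a prime \(\p_y\)
such that \(c_r\in\p_y\) exactly when \(r<y\).

Enumerate \([0,1]\) as \((x_\alpha)_{\alpha<\cont}\). Perfect sets will be
nonempty. Let \(\mathcal Z_\alpha\) be the family of perfect subsets of
\([0,1]\) containing no \(x_\beta\) with \(\beta\le\alpha\). A perfect set
has \(\cont\) disjoint perfect subsets, so it contains infinitely many
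members of each \(\mathcal Z_\alpha\).

Let \(\mathcal A\) be the tensor product over \(k\) of copies of
\(M_2(k)\), one for each pair \((\alpha,Z)\) with
\(Z\in\mathcal Z_\alpha\). Let \(e_{\alpha,Z}\) be an idempotent of rank
one in that copy. The copies with first index at most \(\alpha\) generate a
central simple subalgebra \(\mathcal A_\alpha\). Put
\[
 S_\alpha=\sum_{Z\in\mathcal Z_\alpha}\mathcal A_\alpha e_{\alpha,Z},
 \qquad J_\alpha=\sum_{\beta\ge\alpha}S_\beta,\qquad
 S=k+J_0,\qquad B=C\otimes_kS,
\]
and \(J_\cont=0\). Since \(S_\alpha S_\beta\subseteq S_{\max(\alpha,\beta)}\),
the space \(S\) is an algebra and the \(J_\alpha\) are ideals of \(S\).

For \(f\in C\otimes\mathcal A\), let \(\mathfrak b(f)\) be the smallest
ideal \(\mathfrak b\) of \(C\) with \(f\in\mathfrak b\otimes\mathcal A\).
It is finitely generated, and \(f\in\mathfrak b(f)\otimes S\) if
\(f\in B\). We claim that
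\begin{equation}\label{eq:content}
 \mathfrak b(f)\otimes J_\alpha\subseteq BfB
 \qquad\text{for }f\in B\cap(C\otimes\mathcal A_\alpha).
\end{equation}
For \(\beta\ge\alpha\), choose \(e=e_{\beta,Z}\) in a tensor factor not
involved in \(f\). Then \(ef\) generates the ideal
\(\mathfrak b(f)\otimes\mathcal A_\beta\) of \(C\otimes\mathcal A_\beta\).
As \(\mathcal A_\beta e\subseteq S_\beta=\mathcal A_\beta S_\beta\), it
follows that \(BfB\) contains \(\mathfrak b(f)\otimes S_\beta\).

\emph{The spectrum.} For a prime \(P\) of \(B\), let \(\delta=\delta(P)\)
be the least ordinal with \(J_\delta\subseteq P\). Then
\[
 P=(P\cap C)\otimes S+C\otimes J_\delta .
\]
Indeed, modulo \(C\otimes J_\delta\), an element of \(P\) is congruent to
some \(f\in P\) that lies in \(C\), or in \(C\otimes\mathcal A_\alpha\) with
\(\alpha<\delta\). In the latter case~\eqref{eq:content} and primeness give
\(\mathfrak b(f)\subseteq P\).

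The ideals of \(C\) form a chain. So incomparable primes \(P,P'\) have
different values of \(\delta\), and \(\delta(P)<\delta(P')\) forces
\(P\cap C\subsetneq P'\cap C\). Let \(Y\subseteq\Spec B\) be closed and
nonempty. Each member of \(Y\) contains a minimal member. If there is only
one minimal member, \(Y\) is irreducible. Otherwise let \(P_0,P_1\) be the
first two minimal members in the order given by \(\delta\). An element
\(c\in(P_1\cap C)\setminus P_0\) lies in all minimal members except
\(P_0\). Hence \(P_0\) is dense in \(Y\cap D(c)\). So \(\Spec B\) is weakly
scattered.

\emph{The module.} For \(y\in[0,1]\), an infinite tensor product of copies
of \(k^2\) gives an \(\mathcal A\)-module \(W_y\) with a vector
\(w_y\ne0\) that is fixed by \(e_{\alpha,Z}\) if \(y\in Z\) and killed by
it otherwise. Let \(F_y\) be the fraction field of \(C/\p_y\), and put
\[
 Q=\prod_yF_y,\qquad M_0=\prod_yF_y\otimes W_y .
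\]
For a perfect set \(Z\), let \(q_Z\in M_0\) have coordinates
\(1\otimes w_y\) on \(Z\) and zero elsewhere. Choose a
\((Q\otimes S)\)-submodule \(N\) maximal subject to containing no \(q_Z\).
We regard \(M=M_0/N\) as a \(B\)-module through \(C\to Q\).

No \(J_\alpha\) kills a nonzero element of \(M\). Otherwise maximality
gives \(J_\alpha q_Z\subseteq N\) for some \(Z\). Taking
\(Z'\subseteq Z\) in \(\mathcal Z_\alpha\), we would get
\(q_{Z'}=e_{\alpha,Z'}q_Z\in N\). Now suppose that \(m=\sum_if_im_i\) in
\(M\), with \(f_i\in B\) and \(f_iBm=0\). The ideal
\(\sum_i\mathfrak b(f_i)\) is principal, say \(cC\), and \(m\in cM\).
By~\eqref{eq:content}, some \(J_\alpha\) kills \(cm\), so \(cm=0\). Since
\(cQ=c^2Q\), this gives \(m=0\). Thus \(M\) is semiprime.

Put \(q=q_{[0,1]}\), and let \(\pi\colon M_0\to V\) be a surjection onto a
prime \(B\)-module. There is \(x=x_\alpha\in[0,1]\) such that, for rational
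\(r\in[0,1]\), we have \(c_rV=0\) if \(r<x\) and \(c_rV\ne0\) if \(r>x\).
An element of \(M_0\) supported in \([0,r]\) lies in \(c_rM_0\). An element
supported in \((r,1]\) is killed by the central element \(c_r\). Hence
\(\pi\) kills every element that vanishes on a neighborhood of \(x\).
Each element of \(J_\alpha q\) does so, being supported in a finite union
of perfect sets that miss \(x\). Therefore \(J_\alpha\pi(q)=0\). But
\(S_\alpha\mathcal A_\alpha=\mathcal A_\alpha\) by simplicity, so
\(J_\alpha M_0=M_0\) and \(J_\alpha V\ne0\). Primeness gives \(\pi(q)=0\).
Thus \(0\ne q+N\in\rad M\).

By Lemma~\ref{lem:cyclic}, the algebra \(B^+\) formed with a sufficiently
large index set is not prime-separated. For a diagonal matrix unit \(e\),
the only prime containing \(e\) is \(B_0\). The standard map
\(P\mapsto ePe\) identifies the open set of all other primes with
\(\Spec B\). So \(\Spec B^+\) is weakly scattered.
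\end{proof}

\section{Right modules and matrix rings}\label{sec:matrix}

We now prove Theorem~\ref{thm:matrix}. The algebra will consist of
matrix-valued functions on \(\Delta\), each with finitely many
discontinuities. The rank of a numerical kernel \(g\) will determine how
many generators a counterexample needs.

\subsection{The algebra}

Choose injections \(x\mapsto\xi_x\) of \(\Delta\) and \(s\mapsto\eta_s\) of
\(\mathbb T\) into the positive reals. Put
\[
 g(x,s)=\sum_{i=0}^{d-1}\xi_x^i\eta_s^i\quad(d<\infty),\qquad
 g(x,s)=\frac1{\xi_x+\eta_s}\quad(d=\infty).
\]
For distinct \(x_1,\ldots,x_m\) and distinct \(s_1,\ldots,s_m\), the matrix
\((g(x_h,s_j))\) is invertible if \(m=d\) or \(d=\infty\). It is a product
of two Vandermonde matrices in the first case and a Cauchy matrix in the
second.

Let \(\mathcal F_0\) consist of the real \(\mathbb T\times\mathbb T\)
matrices with finitely many nonzero entries. Put
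\(\mathcal F=\mathbb R1\oplus\mathcal F_0\) and \(e=E_{oo}\). Every nonzero
ideal of \(\mathcal F\) contains \(\mathcal F_0=\mathcal F_0^2\). For
\(x\in\Delta\), let \(A_x\) be the set of minimal words not on \(x\). The
cylinders \([s]\), for \(s\in A_x\), partition \(\Delta\setminus\{x\}\).
Define \(a_x\colon\Delta\to\mathcal F_0\) by
\[
 a_x(x)=0,\qquad a_x=g(x,s)^{-1}E_{os}\quad\text{on \([s]\), for \(s\in A_x\).}
\]
Let \(R_1\) be the set of locally constant functions
\(\Delta\to\mathcal F_0\). We have \(a_x=ea_x\) and \(a_xR_1\subseteq R_1\),
since a member of \(R_1\) has only finitely many nonzero rows. Put
\[
 R_0=R_1+\sum_xR_1a_x,\qquad R=\mathbb R1\oplus R_0 .
\]
Then \(R\) is an algebra under pointwise operations, \(R_0=ReR\) and
\(Re=R_1e\). We identify \(eRe\) with the algebra of locally constant real
functions on \(\Delta\), and write \(1_s\in eRe\) for the indicator of
\([s]\). The prime ideals of \(eRe\) are the ideals \(\mathfrak m_x\) of
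functions vanishing at a point \(x\). Let \(\p_x\) be the kernel of the
surjective evaluation map \(R\to\mathcal F\) at \(x\). Then
\(\p_xe=R\mathfrak m_x\).

\begin{lemma}\label{lem:corner}
A semiprime left \(R\)-module \(M\) has zero radical if and only if
\(\bigcap_xe\p_xM=0\). Every semiprime right \(R\)-module has zero radical.
\end{lemma}

\begin{proof}
We show that \(e\rad M=\bigcap_xe\p_xM\). Suppose that
\(q=eq\notin\p_xM\). Divide the \(\mathcal F\)-module \(M/\p_xM\) by the
submodule of elements killed by \(\mathcal F_0\). The element \(q\)
survives. In the quotient, \(\mathcal F_0\) kills no nonzero element, so the
quotient is prime. Conversely, let \(P\) be a prime ideal of \(R\) with
\(e\notin P\). Then \(ePe=\mathfrak m_x\) for some \(x\). Hence
\(eR\p_xRe\subseteq P\), and \(\p_x\subseteq P\). So every prime module is
killed by some \(e\p_x\), which proves the equality.

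Since \(R/R_0=\mathbb R\), we have \(\rad M\subseteq R_0M\). If
\(e\rad M=0\), then \(R_0\) kills \(\rad M\), and semiprimeness gives
\(\rad M=0\). This proves the first assertion.

The same argument reduces the assertion for a right module \(M\) to
\(\bigcap_xM\p_xe=0\). Here \(M\p_xe=M\mathfrak m_x\). An element of the
intersection is killed by the indicator of a neighborhood of each point.
By compactness it is zero.
\end{proof}

\subsection{The number of generators}

\begin{proposition}\label{prop:few}
If a semiprime left \(R\)-module \(M\) has \(n<d\) generators, then
\(\rad M=0\).
\end{proposition}

\begin{proof}
Let \(z_1,\ldots,z_n\) generate \(M\), and suppose that
\(0\ne q\in\bigcap_xe\p_xM\). Let \(Z\) be the closed set of branches \(x\)
such that \(1_sq\ne0\) for all \(s\) on \(x\). Since
\(1_s=1_{s0}+1_{s1}\), we have \(1_sq\ne0\) exactly when \([s]\) meets
\(Z\). If \([s]\cap Z=\{x\}\), then \(1_sq\) is killed by
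\(\mathfrak m_x\), and hence by \(\p_x\). As \(0\ne1_sq\in\p_xM\), this
contradicts semiprimeness. So \(Z\) is perfect, and in particular
uncountable.

Near \(x\), every element of \(e\p_x\) agrees with a scalar multiple of
\(a_x\), because the members of \(R_1\) and all \(a_y\) with \(y\ne x\) are
locally constant at \(x\). Write \(q=\sum_ir_iz_i\) with
\(r_i\in e\p_x\). We obtain an integer \(\ell(x)\) and real numbers
\(\mu_{x,i}\) such that
\begin{equation}\label{eq:rank}
 g(x,s)\,1_sq=\sum_{i=1}^n\mu_{x,i}\,1_sE_{os}z_i
 \qquad(s\in A_x,\ |s|>\ell(x)).
\end{equation}
The function \(\ell\) has a constant value \(\ell_0\) on an infinite set
\(Y\subseteq Z\). Let \(x_0\in Z\) be an accumulation point of \(Y\). Put
\(m=d\) if \(d\) is finite, and \(m=n+1\) otherwise. There are distinct
\(s_1,\ldots,s_m\in A_{x_0}\), longer than \(\ell_0\), whose cylinders meet
\(Z\). Choose distinct \(x_1,\ldots,x_m\in Y\) so close to \(x_0\) that
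every \(s_j\) lies in every \(A_{x_h}\). Choose linear functionals
\(\psi_j\colon M\to\mathbb R\) with \(\psi_j(1_{s_j}q)=1\).
Then~\eqref{eq:rank} gives
\[
 g(x_h,s_j)=\sum_{i=1}^n\mu_{x_h,i}\,\psi_j(1_{s_j}E_{os_j}z_i).
\]
An invertible \(m\times m\) matrix thus has rank at most \(n<m\), which is
absurd. Now apply Lemma~\ref{lem:corner}.
\end{proof}

\begin{proposition}\label{prop:many}
Some semiprime left \(R\)-module has nonzero radical. If \(d\) is finite,
it can be chosen with \(d\) generators.
\end{proposition}

\begin{proof}
The space \(W=\mathbb R^{\mathbb T}\) of all columns is a faithful prime
\(\mathcal F\)-module. Let \(M\) be the \(R\)-module of functions
\(\Delta\to W\) that are locally constant outside a finite set, taken
modulo functions of finite support. Suppose that
\(0\ne m=\sum_ir_im_i\) in \(M\). Choose a point \(y\) with \(m(y)\ne0\) at
which this equation holds and all the functions involved are locally
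constant. Some \(r_i(y)\) is nonzero, so \(r_i(y)fm(y)\ne0\) for some
\(f\in\mathcal F\). Then \(r_ifm\) is nonzero on a neighborhood of \(y\).
Thus no ideal containing all \(r_i\) kills \(m\), and \(M\) is semiprime.

Let \(w_x\in M\) be the constant column \((g(x,s))_{s\in\mathbb T}\), and
put \(M'=\sum_xRw_x\). Outside \(x\), the function \(a_xw_x\) equals the
standard basis column with index \(o\). This constant column is therefore a
nonzero element of \(\bigcap_xe\p_xM'\), and \(\rad M'\ne0\) by
Lemma~\ref{lem:corner}. If \(d\) is finite, the \(w_x\) span a space of
dimension \(d\), so \(M'\) has \(d\) generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Under the equivalence \(M\mapsto M^n\) from \(R\)-modules to
\(M_n(R)\)-modules, submodules correspond, and \(M_n(J)L^n=(JL)^n\) for
every ideal \(J\) and submodule \(L\). So the equivalence preserves
primeness, semiprimeness and radicals. Also \(M^n\) is cyclic exactly when
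\(M\) has \(n\) generators. The theorem now follows from
Lemma~\ref{lem:corner} and Propositions~\ref{prop:few}
and~\ref{prop:many}.
\end{proof}

\end{document}
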